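\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{lemma}[proposition]{\textbf{Lemma}}
\newtheorem{corollary}[proposition]{\textbf{Corollary}}
\newtheorem{theorem}[proposition]{\textbf{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{\textbf{Definition}}
\newtheorem{remark}[proposition]{\textbf{Remark}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Real sections of large energy]{Real sections of large energy through a prescribed Higgs pair}
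\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of those real holomorphic sections of the $\SL(2,\C)$ Deligne--Hitchin moduli space which pass through a given stable Higgs pair. On every compact Riemann surface of genus at least three we prove a dichotomy. If the pair is fixed by the $\C^*$-action, all these sections have the same non-positive energy. If it is not, then there are irreducible $\tau$-negative sections through it, with the normal bundle of a twistor line, whose energies are dense in a half-line $[\varepsilon_0,\infty)$. Nilpotent Higgs fields and Higgs fields with zeros are included. In genus two we prove the same outside an explicit set of Higgs pairs. The sections are obtained by gluing twisted rational curves in the moduli space of Higgs pairs to discs on which the monodromy is governed by WKB asymptotics.
\end{abstract}
\maketitle

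\section*{Introduction}
For a compact Riemann surface $\Sigma$, the Deligne--Hitchin moduli space $\M_{DH}\to\C P^1$ of \cite{Si} is the twistor space \cite{HKLR} of the moduli space of solutions to Hitchin's self-duality equations \cite{Hi}. Its fibre over $0$ parametrises Higgs pairs, and its fibres over $\C^*$ parametrise flat connections. We take the structure group to be $\SL(2,\C)$ throughout. Every solution determines a holomorphic section, its twistor line, which is real for an anti-holomorphic involution $\tau$ and is $\tau$-negative in the sense of \cite{BHR}. Exactly one twistor line passes through each stable Higgs pair.

Simpson asked whether there are further $\tau$-real sections. Examples were found in \cite{BHR} and \cite{HH}, the latter being $\tau$-negative. To tell them from twistor lines, Beck, Heller and R\"oser \cite{BeHR} introduced the energy $\mathcal E$ of a section, which is non-positive on twistor lines. By relating it to the Willmore functional they proved that certain Riemann surfaces of large genus carry irreducible $\tau$-negative sections of positive energy \cite[Theorem 5.2]{BeHR}. These sections have nilpotent Higgs field. The energy was studied further in \cite{BBHR}. Heller \cite{He} used grafting to find new $\tau$-negative sections, with the normal bundle of a twistor line, on every surface of genus $g\ge2$. They pass through the uniformising Higgs pair and have energy $1-g$. The result closest to ours is due to Heller, Schiemanowski and Weiss \cite[Theorem 6.2]{HSW}: in each genus $g\ge 2$ some Riemann surface has $\tau$-negative sections of arbitrarily large energy. Their construction uses an anti-holomorphic symmetry and a large Higgs field whose determinant has simple zeros.

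Here we prescribe both the surface and the Higgs pair. Our main result is Theorem \ref{main}. \emph{Let $\Sigma$ be any compact Riemann surface of genus $g\geq3$, and let $x$ be any stable Higgs pair which is not fixed by the $\C^*$-action. Then the energies of the irreducible $\tau$-negative sections $s$ with $s(0)=x$ and normal bundle $\OO(1)^{6g-6}$ are dense in a half-line $[\varepsilon_0,\infty)$.} The hypothesis that $x$ is not fixed is necessary, since all sections through a fixed point have the same non-positive energy. Density cannot be improved to surjectivity, since the sections in question form a countable set. In genus two we prove the result when the Higgs field has no zeros and, if it is nilpotent, the underlying bundle is stable. The remaining pairs in genus two are left open.

The sections are glued from two pieces. Near $\lambda=0$ they are modelled on a \emph{bubble}, a family of stable Higgs pairs over $\C P^1$ whose Higgs field is twisted by $\OO(1)$. Near the unit circle the connections are large, and the reality condition becomes linear in coordinates provided by WKB asymptotics. The limit of the energy is an explicit function of the bubble (Theorem \ref{glue}). The asymptotics we need are classical, see \cite{GMN} and Mochizuki's appendix to \cite{BDHH}; in \cite{BDHH} they are used to find connections with real monodromy. We locate the real points with the help of Dumas' theorem on grafting \cite{Du}. Bubbles are built from spectral curves \cite{Hi,BNR}. To reach every Higgs pair we must work in singular fibres of the Hitchin map, for which see \cite{GO,Hi2,Ho}.

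Section \ref{sec:DH} fixes the notation and expresses the energy as a Chern--Simons integral. Section \ref{sec:WKB} constructs the real coordinates, and Section \ref{sec:glue} contains the gluing theorem. In Section \ref{sec:bubbles} we find bubbles through a given Higgs pair. The main theorem is proved in Section \ref{sec:main}.

\section{The Deligne--Hitchin moduli space}\label{sec:DH}
\subsection{$\lambda$-connections}
Let $\Sigma$ have genus $g\ge2$ and canonical bundle $K$. Put $B=H^0(K^2)$ and $k=\dim B=3g-3$. We write $\M$ for the complex manifold of gauge classes of stable $\SL(2,\C)$ $\lambda$-connections $(\bar\partial,D,\lambda)$. It is the smooth part of $\M_{DH}$ over $\C$, see \cite{Si,BeHR}. The map $\lambda\colon\M\to\C$ is a submersion with fibres $\M_\lambda$ of dimension $2k$, and $\C^*$ acts by $t.(\bar\partial,D,\lambda)=(\bar\partial,tD,t\lambda)$.

The fibre $\M_0$ consists of the stable Higgs pairs $(E,\Phi)$. Its holomorphic symplectic form has weight one for the action. The Hitchin map $h\colon\M_0\to B$ is defined by $\Phi^2=h\cdot\mathrm{id}$. For $\lambda\ne0$, the monodromy of $\bar\partial+\lambda^{-1}D$ defines a $\C^*$-invariant map $\mon$, which identifies $\M_\lambda$ with the manifold $\M_B$ of irreducible characters.

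Let $\mathcal G$ be the group of $\SL(2,\C)$ gauge transformations. The stable $\lambda$-connections form a principal $\mathcal G/\{\pm1\}$-bundle over $\M$ with local holomorphic sections. In particular, maps from contractible manifolds to $\M$ can be lifted.

\begin{lemma}\label{flow}
Let $\varpi\colon Y\to\C^m$ be a holomorphic submersion, let $f\colon X\to\varpi^{-1}(0)$ be a holomorphic map from a Stein manifold, and let $X'\Subset X$ be open. There is a holomorphic map $F(t,z)\in\varpi^{-1}(t)$, defined for small $t$ and $z\in X'$, with $F(0,\cdot)=f$. If $X=\C$, there is also a holomorphic map $\Xi(t,z,\xi)$ with $\Xi(0,\cdot,0)=f$ such that each $\Xi(t,z,\cdot)$ maps a fixed small ball biholomorphically onto an open subset of $\varpi^{-1}(t)$.
\end{lemma}
\begin{proof}
The graph of $f$ has a Stein neighbourhood in $X\times Y$ \cite{Siu}. By Cartan's Theorem B the coordinate fields of $\C^m$ lift to holomorphic vector fields on it which are tangent to $Y$. If $X=\C$, then $f^*\ker d\varpi$ is trivial, and a frame of it extends to vector fields with values in $\ker d\varpi$. Compose the flows of these fields.
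\end{proof}

\subsection{Real sections}
The involution $\tau$ covers $\lambda\mapsto-\bar\lambda^{-1}$ and acts on characters by complex conjugation. A section is \emph{irreducible} if it lies in the smooth part of $\M_{DH}$. Let $s$ be a holomorphic section of $\M$ over the unit disc, continuous up to the boundary. By Schwarz reflection, $s$ extends to an irreducible $\tau$-real section if and only if
\begin{equation}\label{real}
\mon s(-\lambda)=\overline{\mon s(\lambda)}\qquad\text{for }|\lambda|=1.
\end{equation}
Lift $s$ over the closed disc, and let $\nabla^\lambda$ be the associated flat connections. For $|\lambda|=1$ there is an antilinear bundle map $J_\lambda$ of determinant one, unique up to sign, which takes $\nabla^\lambda$ to $\nabla^{-\lambda}$. The section is \emph{$\tau$-negative} if $J_\lambda$ can be chosen continuously on the circle and $J_{-\lambda}J_\lambda=-1$. This is the definition of \cite{BHR,BeHR}, restricted to the unit circle.

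\subsection{The energy functional}
Let $s$ be a holomorphic section with $s(0)$ stable, and let $\lambda^{-1}\Phi+\nabla+\lambda\Psi+\cdots$ be the flat connections of a holomorphic lift near $0$. The energy of \cite{BeHR} is
\[
\mathcal E(s)=\frac1{2\pi i}\int_\Sigma\tr(\Phi\wedge\Psi).
\]
The next statement also follows from the residue formula of \cite[\S3]{BeHR}.

\begin{proposition}\label{fixed}
If $s(0)$ is fixed by $\C^*$, then $\mathcal E(s)$ depends only on $s(0)$ and is non-positive.
\end{proposition}
\begin{proof}
If $\Phi=0$, the energy vanishes. Otherwise $E=L\oplus L^{-1}$ with $\deg L>0$, and the only entry of $\Phi$ maps $L$ to $L^{-1}K$ \cite{Hi}. For $Y=\frac12\mathrm{diag}(-1,1)$ we have $[Y,\Phi]=\Phi$. Flatness gives
\[
\tr(\Phi\wedge\Psi)=\tr(Y[\Phi\wedge\Psi])=-\tr(YF^\nabla).
\]
The off-diagonal entries of $\nabla$ have type $(1,0)$, so this is the curvature of a connection on $L$. Hence $\mathcal E(s)=-\deg L$.
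\end{proof}

For a loop of flat connections $d+A(t)$ put
\[
\mathcal A(A)=-\frac1{8\pi^2}\oint\int_\Sigma\tr(A\wedge\partial_tA)\,dt .
\]

\begin{lemma}\label{CS}
\begin{enumerate}[(i)]
\item Let the loops $A_{\rm in}$ and $A_{\rm out}$ be related by a loop $\mathsf g$ in $\mathcal G/\{\pm1\}$. Let $\EE$ be a rank two bundle on $\Sigma\times\C P^1$ whose projectivisation has clutching function $\mathsf g$, where $A_{\rm in}$ refers to the frame over the disc around $0$. Then
\[
\mathcal A(A_{\rm in})=\mathcal A(A_{\rm out})+\left(c_2-\tfrac14c_1^2\right)(\EE).
\]
Moreover, $\mathsf g$ lifts to a closed loop in $\mathcal G$ if and only if $\EE$ has even degree along $\C P^1$.
\item If $s$ is a holomorphic section of $\M$ near a closed disc around $0$, then $\mathcal E(s)=\mathcal A(A)$ for the boundary loop $A$ of any smooth lift.
\item The energy of an irreducible $\tau$-real section is real.
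\end{enumerate}
\end{lemma}
\begin{proof}
(i) The functional $\mathcal A$ is the Chern--Simons integral over $S^1\times\Sigma$. As the connections are flat along $\Sigma$, adding a $dt$-component does not change this integral. The formula is therefore the usual transformation law. Its universal sign can be read off from the twistor line of the uniformising pair. This has energy $1-g$ and is gauge equivalent to a constant loop, with $\EE=K^{1/2}\oplus (K^{-1/2}\boxtimes\OO(-1))$ and $c_2(\EE)=1-g$. The last assertion expresses $\pi_1(\mathrm{PSL}(2,\C))=\Z/2$.

(ii) Holomorphic lifts exist \cite[Lemma 2.2]{BHR}, and for them the claim is the residue theorem. The boundary loops of two lifts differ by a contractible loop of gauge transformations.

(iii) On the unit circle the loops $\overline{A(t)}$ and $A(t+\pi)$ are gauge equivalent. By (i) and (ii), $\overline{\mathcal E(s)}-\mathcal E(s)$ is real, hence zero.
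\end{proof}

\section{Real coordinates near a smooth Hitchin fibre}\label{sec:WKB}
Fix $q\in B$ with simple zeros. Let $\pi\colon C\to\Sigma$ be its spectral curve, with involution $\sigma$ and tautological form $\eta=\sqrt q$. Let $H=H^{1,0}\oplus H^{0,1}$ be the space of $\sigma$-odd harmonic one-forms on $C$, with the $L^2$-norm. The map $\alpha\mapsto\alpha/2\eta$ identifies $B$ with $H^{1,0}$.

The fibre $h^{-1}(q)$ is a torsor for the Prym variety \cite{Hi}. Thus $H^{0,1}$ acts transitively on it, with discrete stabiliser: $\theta$ tensors the $\eta$-eigenline bundle of $\pi^*\Phi$ by $(\underline\C,\bar\partial+\theta)$. Let $o$ be the point of a Hitchin section over $q$, and let $\Omega\subset H^{0,1}$ be any ball centred at $0$. Applying Lemma \ref{flow} to $h-q$ and then to $\lambda$, we obtain a local biholomorphism
\[
\chi(\hbar,a,\theta)\in\M_\hbar,\qquad h(\chi(0,a,\theta))=q+a,\qquad\chi(0,0,\theta)=\theta\cdot o.
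\]
It is defined for $\hbar$ in a small disc, $a$ in a small ball in $B$, and $\theta\in\Omega$.

\subsection{Asymptotics of the monodromy}
A piecewise smooth path $\gamma$ in $C^\circ=C\setminus\{\eta=0\}$ is \emph{positive} if $\operatorname{Re}\eta(\dot\gamma)>0$. For a loop $\gamma$, let $\tr_\gamma$ be the trace of the monodromy along $\pi\circ\gamma$. The next lemma is a form of Calabi's transitivity property of harmonic forms \cite{Ca}.

\begin{lemma}\label{loops}
There are positive loops $\gamma_1,\dots,\gamma_{2k}$ such that $u\mapsto(\int_{\gamma_i}u)_i$ is an isomorphism $H\to\C^{2k}$.
\end{lemma}
\begin{proof}
Let $p,p'$ lie in an open coordinate rectangle on which $\eta=dz$. The horizontal flow is defined almost everywhere and preserves the finite area of $C$. Hence the rectangle contains a recurrent point to the left of $p$ and $p'$. Its trajectory passes to the right of $p$ and later returns to the left of $p'$. This gives a positive path from $p$ to $p'$. By connectedness, any point of $C^\circ$ can be joined to any other by a positive path.

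Suppose that $u\in H$ integrates to zero over all positive loops. Its integral along positive paths from a base point is then a well-defined function, because two such paths can be closed up by the same positive path. This function is a primitive of $u$ on $C^\circ$, so $u=0$.
\end{proof}

\begin{lemma}\label{WKB}
There is a holomorphic map $G\colon\Omega\to H^{1,0}$ with $G(0)=0$ and the following property. For each positive loop $\gamma$ there is a constant $c_\gamma\neq0$ such that
\[
\tr_\gamma\chi(\hbar,a,\theta)\cdot\exp\Big(-\frac1\hbar\int_\gamma\sqrt{q+a}\Big)\longrightarrow c_\gamma\exp\int_\gamma\big(\theta+G(\theta)\big)
\]
as $\hbar\searrow0$ and $a\to0$, locally uniformly in $\theta$.
\end{lemma}
\begin{proof}
A local lift of $\chi$ gives flat connections $\hbar^{-1}\Phi+\nabla+\hbar\Psi+\cdots$ whose coefficients depend on $(a,\theta)$. In an eigenframe of $\Phi$ along $\gamma$, the inverse of the parallel transport solves
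\[
\dot Y=Y\big(\hbar^{-1}\mathrm{diag}(v,-v)+A+O(\hbar)\big),\qquad Y(0)=1.
\]
Here $v=\sqrt{q+a}\,(\dot\gamma)$ has real part at least some $c>0$, and $A$ is the matrix of $\nabla$. The columns $y_1,y_2$ of $Y\exp(-\int v/\hbar)$ are bounded by Gronwall's inequality. Since $\dot y_2=-2vy_2/\hbar+O(1)$, we get $y_2=O(\hbar+e^{-ct/\hbar})$. Then $\dot y_1=A_{11}y_1+O(\hbar+e^{-ct/\hbar})$. So the left hand side of the claim is $\exp\int_\gamma A_{11}+O(\hbar)$.

Now put $a=0$. The form $A_{11}$ represents the connection $\nabla^\theta=\Pi\circ\nabla$ on the eigenline bundle $\ell_\theta$, where $\Pi=\frac12(1+\Phi/\eta)$. It is compatible with the holomorphic structure. It is flat on $C^\circ$, because $F^\nabla=-[\Phi\wedge\Psi]$ has no diagonal part and the off-diagonal entries of $\nabla$ have type $(1,0)$. Near a zero of $q$ choose a coordinate and a holomorphic frame with $\Phi=\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)dz$, and put $z=t^2$. In the frame $(t,1)$ of $\ell_\theta$ the connection form is $dt/2t$ plus a bounded, hence holomorphic, form. The residue does not depend on $\theta$.

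Consequently $\nabla^\theta\otimes(\nabla^0)^*$ is a smooth flat connection on $(\underline\C,\bar\partial+\theta)$. It equals $d+\theta+G(\theta)$ for a holomorphic one-form $G(\theta)$. The determinant is a parallel trivialisation of $\ell_\theta\otimes\sigma^*\ell_\theta$ over $C^\circ$. So $G+\sigma^*G$ has imaginary periods and vanishes. The map $G$ is continuous because the holonomy is, and $G(0)=0$. Finally, the limits in the statement are holomorphic in $\theta$, so $G$ is holomorphic by Lemma \ref{loops}.
\end{proof}

\subsection{Real points}
Reality of the $2k$ traces $\tr_{\gamma_i}$ does not by itself imply that a character is real. We need one real point to start from.

\begin{lemma}\label{opers}
There are $\hbar_j\searrow0$ and $(a_j,\theta_j)\to0$ such that the monodromy of $\chi(\hbar_j,a_j,\theta_j)$ is conjugate into $\SL(2,\R)$.
\end{lemma}
\begin{proof}
For a measured lamination $\Lambda$, let $S(\Lambda)\in B$ be the Schwarzian of the projective structure on $\Sigma$ with grafting lamination $\Lambda$. Let $\mathrm{HM}(\Lambda)\in B$ be its Hubbard--Masur differential. The map $\mathrm{HM}$ is a homeomorphism onto $B$, homogeneous of degree two. By \cite[Theorem 1.1]{Du},
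\[
\|2S(\Lambda)+\mathrm{HM}(\Lambda)\|_{L^1}\le \mathrm{const}(\Sigma)\big(1+\|\mathrm{HM}(\Lambda)\|_{L^1}^{1/2}\big).
\]
Multicurves with weights in $2\pi\mathbb N$ give Fuchsian holonomy \cite{Go}, and the rays through them are dense. So there are $S_j\in B$ and $\hbar_j\searrow0$ with $\hbar_j^2S_j\to q$ such that the opers
\[
\begin{pmatrix}\nabla^{K^{1/2}}&1^*+S_j\\1&\nabla^{K^{-1/2}}\end{pmatrix}
\]
have real monodromy. Here the diagonal entries and the adjoint $1^*$ come from the hyperbolic metric. After a constant diagonal gauge transformation the off-diagonal entries become $\hbar_j(1^*+S_j)$ and $\hbar_j^{-1}$. The corresponding points of $\M_{\hbar_j}$ therefore converge to $o$.
\end{proof}

Put $\chi_j(\alpha,\theta)=\chi(\hbar_j,a_j+\hbar_j\alpha,\theta)$ and
\[
U(\alpha,\theta)=\frac\alpha{2\eta}+\theta+G(\theta).
\]
Then $U$ is a biholomorphism from $B\times\Omega$ onto $H^{1,0}+\Omega$. Let $\mathcal B\subset H$ be a ball centred at $0$ of smaller radius than $\Omega$.

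\begin{proposition}\label{coords}
For large $j$ there are injective holomorphic maps $U_j$ from a fixed neighbourhood of $U^{-1}(\overline{\mathcal B})$ to $H$, converging uniformly to $U$, such that $\Theta_j=\mon\circ\chi_j\circ U_j^{-1}$ is defined on $\mathcal B$ and satisfies
\[
\Theta_j(\bar u)=\overline{\Theta_j(u)}.
\]
Moreover, $\Theta_j(0)$ is the character of a representation in $\SL(2,\R)$.
\end{proposition}
\begin{proof}
Using Lemma \ref{loops}, define $U_j$ by $U_j(0,\theta_j)=0$ and
\[
\tr_{\gamma_i}\chi_j(\alpha,\theta)=\tr_{\gamma_i}\chi_j(0,\theta_j)\cdot\exp\int_{\gamma_i}U_j(\alpha,\theta).
\]
By Lemma \ref{WKB}, on each compact convex neighbourhood of $0$ in $B\times\Omega$ the map $U_j$ is defined for large $j$ and converges to $U$. This gives the injectivity, and shows that the image contains $\mathcal B$. The character $\Theta_j(0)$ is the one from Lemma \ref{opers}. By the defining equation, the traces $\tr_{\gamma_i}$ are local coordinates on $\M_B$ near $\Theta_j(0)$, and they agree on $\Theta_j(\bar u)$ and $\overline{\Theta_j(u)}$. So the claimed identity holds near $0$, and hence on $\mathcal B$.
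\end{proof}

\section{The energy of glued sections}\label{sec:glue}
\subsection{Bubbles}
We use the coordinates $\zeta$ and $w=1/\zeta$ on $\C P^1$.

\begin{definition}
A \emph{bubble} is a holomorphic rank two bundle $\EE$ on $\Sigma\times\C P^1$ with a trace-free holomorphic section of $\End\EE\otimes(K\boxtimes\OO(1))$ whose restriction to each $\Sigma\times\{\zeta\}$ is a stable $\SL(2,\C)$ Higgs pair. It is \emph{odd} if $\EE$ has odd degree along $\C P^1$.
\end{definition}

The two standard trivialisations of $\OO(1)$ give holomorphic maps $\beta_0,\beta_\infty\colon\C\to\M_0$ with $\beta_\infty(w)=w.\beta_0(1/w)$. We say that the bubble passes through $\beta_0(0)$. There are $q_0,q_1,q_2\in B$ with
\[
h(\beta_0(\zeta))=q_0+\zeta q_1+\zeta^2q_2,\qquad h(\beta_\infty(w))=Q(w):=q_2+wq_1+w^2q_0 .
\]
The $\C^*$-action glues $\beta_0^*T\M_0$ and $\beta_\infty^*T\M_0$ to a bundle $\mathcal N\to\C P^1$ of rank $2k$. It has an $\OO(1)$-valued symplectic form, so $\deg\mathcal N=k$.

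\begin{definition}
A bubble is \emph{regular} if $q_2$ has simple zeros and the map
\begin{equation}\label{ev}
H^0(\mathcal N)\to T_{\beta_0(0)}\M_0\oplus B,\qquad \xi\mapsto\big(\xi|_{\zeta=0},\,dh(\xi|_{w=0})\big)
\end{equation}
is surjective.
\end{definition}

In this case all summands of $\mathcal N$ have non-negative degree. Hence $H^1(\mathcal N)=0$ and $h^0(\mathcal N)=3k$, so \eqref{ev} is bijective.

\subsection{The gluing theorem}
For $q=f\,dz^2$ we write $|q|=|f|\,dx\,dy$.

\begin{theorem}\label{glue}
Let $\EE$ be a regular odd bubble through $x$. Then there are irreducible $\tau$-negative holomorphic sections $s_j$ of $\M_{DH}$ with $s_j(0)=x$ and normal bundle $\OO(1)^{2k}$ such that
\[
\lim_{j\to\infty}\mathcal E(s_j)=c_2(\EE)+\frac1{2\pi}\int_\Sigma\frac{|q_1|^2}{|q_2|}.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: the equations.} Apply Section \ref{sec:WKB} with $q=q_2$. Write $\beta_\infty(0)=\theta_0\cdot o$ and $\phi=q_1/2\eta\in H^{1,0}$. Take $\mathcal B$ of radius greater than $2\|\theta_0\|+2\|\phi\|$. For small $r>0$ and $|w|\le r$ we have $\beta_\infty(w)=\chi(0,m_0(w))$, where $m_0(0)=(0,\theta_0)$. The first component of $m_0$ is $wq_1+w^2q_0$. Lemma \ref{flow} provides charts $\Xi(\lambda,\zeta,\cdot)$ of $\M_\lambda$, for small $\lambda$ and $|\zeta|<2/r$, with $\Xi(0,\zeta,0)=\beta_0(\zeta)$.

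The unknowns are the following holomorphic maps, with boundary values in the Sobolev space $W^{1,2}$:
\begin{itemize}
\item $\xi(\zeta)\in\C^{2k}$ on $|\zeta|\le1/r$;
\item $m(w)=(a(w),\theta(w))\in B\oplus H^{0,1}$ on $|w|\le r$, with $a(0)=0$;
\item $(\alpha(\lambda),\vartheta(\lambda))\in B\oplus H^{0,1}$ on $|\lambda|\le1$, with $\vartheta(0)=0$.
\end{itemize}
Put $\hbar=\hbar_j$, $\zeta=\lambda/\hbar$ and $w=\hbar/\lambda$, and set
\begin{equation}\label{ansatz}
s(\lambda)=\begin{cases}\Xi(\lambda,\zeta,\xi(\zeta)),&|\lambda|\le\hbar/r,\\
\zeta.\chi\big(\hbar,\ a_j+a(w)+\hbar\alpha(\lambda),\ \theta(w)+\vartheta(\lambda)\big),&\hbar/r\le|\lambda|\le1.\end{cases}
\end{equation}
Both expressions lie in $\M_\lambda$. We impose three conditions:
\begin{enumerate}[(a)]
\item $\xi(0)=0$;
\item the two expressions agree on $|\zeta|=1/r$, which we write as an equation in the chart $\Xi(\hbar\zeta,\zeta,\cdot)$;
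\item $u(\lambda)-\overline{u(-\lambda)}=0$ on $|\lambda|=1$, where
\[
u(\lambda)=U_j\big(\alpha(\lambda)+\hbar^{-1}a(\hbar/\lambda),\ \theta(\hbar/\lambda)+\vartheta(\lambda)\big).
\]
\end{enumerate}
The left hand side of (c) lies in the real Banach space $\mathcal W$ of those $f\in W^{1,2}(S^1,H)$ with $f(\lambda)=-\overline{f(-\lambda)}$. A solution for which $u$ takes values in $\mathcal B$ gives a holomorphic section over the unit disc with $s(0)=x$. It satisfies \eqref{real} by Proposition \ref{coords}, so it extends to an irreducible $\tau$-real section.

\emph{Step 2: solving the equations.} Let $j\to\infty$. On $|\zeta|=1/r$ the expressions $\hbar\alpha(\hbar\zeta)$ and $\vartheta(\hbar\zeta)$ tend to zero. On $|\lambda|=1$ we have $\hbar^{-1}a(\hbar/\lambda)\to a'(0)/\lambda$ and $\theta(\hbar/\lambda)\to\theta(0)$. All four limits hold in operator norm. The equations are obtained by composing these linear maps with holomorphic maps which converge locally uniformly. Hence they converge in the $C^1$-sense, on a fixed neighbourhood of the solution described below, to (a) together with
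\begin{align}
&\Xi(0,\zeta,\xi(\zeta))=\zeta.\chi(0,m(1/\zeta)),\label{limb}\\
&u(\lambda)-\overline{u(-\lambda)}=0,\qquad u(\lambda)=\lambda^{-1}\frac{a'(0)}{2\eta}+U\big(\alpha(\lambda),\theta(0)+\vartheta(\lambda)\big).\label{limc}
\end{align}
The limit system is solved by $\xi=0$, $m=m_0$, $\vartheta=-\lambda\bar\phi$ and $\alpha/2\eta=\bar\theta_0-G(\theta_0-\lambda\bar\phi)$. Indeed, then
\[
u(\lambda)=\lambda^{-1}\phi+\theta_0+\bar\theta_0-\lambda\bar\phi\in\mathcal B.
\]

The linearisation at this solution is block triangular. Without the constraint $a(0)=0$, the linearisation of \eqref{limb} is the \v Cech differential of $\mathcal N$ for the two discs. It is surjective with kernel $H^0(\mathcal N)$. Since \eqref{ev} is bijective, (a) and \eqref{limb} have invertible linearisation in $(\xi,m)$ once the constraint is imposed. Next, the derivative of $u$ in $(\alpha,\vartheta)$ is an isomorphism onto the space of holomorphic maps $u_+$ from the unit disc to $H$ with $u_+(0)\in H^{1,0}$. Comparing Fourier coefficients shows that $u_+\mapsto u_+(\lambda)-\overline{u_+(-\lambda)}$ maps this space isomorphically onto $\mathcal W$.

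So the linearisation is invertible. For large $j$ the inverse function theorem gives non-degenerate solutions of (a)--(c), which converge to the limit solution. Let $s_j$ be the resulting sections.

\emph{Step 3: the normal bundle.} By non-degeneracy we may replace (a) by $\xi(0)=\xi_0$ for small $\xi_0$. Hence the real holomorphic sections of the normal bundle of $s_j$ take all values at $0$. Complexifying, its holomorphic sections take all pairs of values at $0$ and $\infty$. So all summands have positive degree. The twisted symplectic form of the twistor space shows that the total degree is $2k$. Thus the normal bundle is $\OO(1)^{2k}$.

\emph{Step 4: the sign.} The domains of $\Xi$ and $\chi$ are contractible, so both maps have smooth lifts. We may take the lift of $\chi$ to be holomorphic on a neighbourhood of $(0,0,\theta_0)$, and $r$ so small that this neighbourhood contains $(0,m_0(w))$ for $|w|\le r$. This lifts both parts of \eqref{ansatz}. On $|\zeta|=1/r$ the two lifts differ by a loop in $\mathcal G/\{\pm1\}$, and these loops converge to a clutching function of $\PP(\EE)$.

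The lift of $\chi$ gives flat connections $\widetilde\nabla_u$ with character $\Theta_j(u)$ for $u\in\mathcal B$. Choose antilinear maps $\widetilde J_u$ of determinant one, continuous in $u$, which take $\widetilde\nabla_u$ to $\widetilde\nabla_{\bar u}$. The sign $\widetilde J_{\bar u}\widetilde J_u$ is constant. It is $+1$ because $\widetilde\nabla_0$ has monodromy in $\SL(2,\R)$. Let $\nabla^\lambda$ come from a lift of $s_j$ over the whole unit disc. Let $\mathsf g(t)\in\mathcal G$, $t\in\R$, be a path which takes $\nabla^{e^{it}}$ to $\widetilde\nabla_{u(e^{it})}$. As $\EE$ is odd, $\mathsf g(t+2\pi)=-\mathsf g(t)$ by Lemma \ref{CS}(i). Therefore
\[
J_{e^{it}}=\mathsf g(t+\pi)^{-1}\widetilde J_{u(e^{it})}\,\mathsf g(t)
\]
is well defined on the circle, and $J_{-\lambda}J_\lambda=\mathsf g(t+2\pi)^{-1}\mathsf g(t)=-1$. So $s_j$ is $\tau$-negative.

\emph{Step 5: the energy.} Since $\det\EE$ is pulled back from $\C P^1$, we have $c_1(\EE)^2=0$. Lemma \ref{CS} gives $\mathcal E(s_j)=c_2(\EE)+\mathcal A(A)$, where $A$ is the loop on $|w|=r$ given by the lift of $\chi$. Write $A=\hbar^{-1}A'+A''$ with $A'$ of type $(1,0)$ and $A''$ of type $(0,1)$. By \eqref{ansatz}, $A'$ and $A''$ are the restrictions to $w\lambda=\hbar$ of holomorphic functions of $(w,\lambda)$ on a fixed bidisc, and these functions converge as $j\to\infty$. Integration by parts and Taylor expansion give
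\begin{align*}
\mathcal A(A)&=-\frac1{4\pi^2\hbar}\oint\int_\Sigma\tr\Big(A'\wedge\frac{dA''}{d\lambda}\Big)d\lambda\\
&=\frac1{2\pi i}\int_\Sigma\tr\big(\partial_wA'\wedge\partial_\lambda A''-\partial_\lambda A'\wedge\partial_wA''\big)\Big|_{w=\lambda=0}+O(\hbar).
\end{align*}
In the limit the last integral is the symplectic pairing of two tangent vectors of $\M_0$ at $\beta_\infty(0)=(E_\infty,\Phi_\infty)$. The first is the derivative of $\beta_\infty$, whose Higgs component $\dot\Phi$ satisfies $\tr(\Phi_\infty\dot\Phi)=q_1$. The second is the vector $-\bar\phi$ tangent to the Hitchin fibre. Represent its Dolbeault class by an odd form $\vartheta_1$ which vanishes near the ramification points. The vector is then given by the variation $\vartheta_1\Phi_\infty/\eta$ of the holomorphic structure, with the Higgs field fixed. Hence
\[
\lim\mathcal A(A)=\frac1{2\pi i}\int_C\frac{q_1}{2\eta}\wedge\vartheta_1=\frac i{2\pi}\int_C\phi\wedge\bar\phi=\frac1{2\pi}\int_\Sigma\frac{|q_1|^2}{|q_2|}.\qedhere
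\]
\end{proof}

\section{Bubbles through a given Higgs pair}\label{sec:bubbles}
In this section $x=(E,\Phi)$ is a stable Higgs pair which is not fixed by $\C^*$, and $q_0=h(x)$. If $g=2$, we assume in addition that
\begin{equation}\label{g2}
\Phi\text{ has no zeros, and either }q_0\ne0\text{ or }E\text{ is a stable bundle.}
\end{equation}

\begin{theorem}\label{exist}
There is a regular odd bubble through $x$ with the following properties.
\begin{enumerate}[\rm(G1)]
\item The differential $q_2$ has simple zeros, and none of them is a zero of $q_1$.
\item The section $(z,w)\mapsto Q(w)(z)$ of $K^2$ over $\Sigma\times\C$ vanishes transversally.
\item The curve $Q\colon\C\to B$ avoids $0$ and is transverse to the cone of squares $\{\omega^2: 0\ne\omega\in H^0(K)\}$.
\end{enumerate}
\end{theorem}

The cone of squares has codimension $2g-3$. So for $g\geq3$ condition (G3) says that $Q(w)$ is never a square. The proof of the theorem is given in Section \ref{sec:proof}.

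\subsection{Higgs pairs with a given zero divisor}
We temporarily allow rank two bundles of arbitrary determinant, and write $\sim$ for isomorphism up to tensoring by a line bundle on $\Sigma$. Let $Z$ be the zero divisor of $\Phi$, with defining section $s_Z$. Put
\[
N=K(-Z),\qquad V=H^0(K^2(-Z))\subset B,\qquad d=\dim V.
\]
Let $C'$ be the possibly singular or non-reduced double cover of $\Sigma$ defined by $q_0/s_Z^2\in H^0(N^2)$. Its structure sheaf is $\mathcal R=\OO\oplus N^{-1}$. A non-zero trace-free $2\times2$ matrix has a cyclic vector. Hence the Higgs pairs over $q_0$ with zero divisor $Z$ are exactly the line bundles on $C'$, compare \cite{BNR}. We regard $x$ as such a line bundle. Serre duality and the exponential sequence give a homomorphism
\[
\exp\colon V^*=H^1(N^{-1})\subset H^1(\mathcal R)\longrightarrow\operatorname{Pic}(C').
\]

\begin{lemma}\label{orbit}
\begin{enumerate}[(i)]
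\item The restriction $B\to H^0(K^2|_Z)$ is onto. We have $d\geq2$, and $d\ge3$ if $q_0=0$. The map $V^*\to\M_0$, $e\mapsto\exp(e)\otimes x$, is an immersion.
\item If $q_0=0$, then $x\sim\exp(e)$ for some $e\ne0$. If moreover $g=2$, then $e$ is not proportional to the evaluation at a point of $\Sigma$.
\item Let $q_0\ne0$, and let $\tilde y\in C'$ be a point at which $q_0$ does not vanish. Then $x\sim\exp(e)\otimes\OO(-m\tilde y)$ for some $e\in V^*$ and $m\in\Z$, with $m=0$ if $g=2$. The kernel of $\exp$ contains two $\C$-linearly independent elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sheaf $N^{-1}$ is the kernel of $\operatorname{ad}\Phi$ on trace-free endomorphisms. So $H^0(N^{-1})=0$ by stability, and $H^1(N^{-1})$ injects into the first hypercohomology of $\operatorname{ad}\Phi$, which is $T_x\M_0$. Thus $H^1(K^2(-Z))=0$ and $d=g-1+\deg N$. If $q_0\ne0$, then $\deg N\ge0$. If $q_0=0$, then $N=(\ker\Phi)^{-2}$ has degree at least two. If $g=2$, then $N=K$.

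(ii) By the exponential sequence, two line bundles on $C'$ with the same degree on each component differ by an element of $\exp H^1(\mathcal R)$. The summand $H^1(\OO)$ contributes only line bundles from $\Sigma$. If $q_0=0$, then $C'$ is homeomorphic to $\Sigma$, so $x\sim\exp(e)$. The trivial line bundle gives a $\C^*$-fixed pair, so $e\ne0$. For $g=2$, the bundle $E$ is an extension of a theta characteristic $K^{1/2}$ by its dual, with class proportional to $e$. If $e$ were the evaluation at $y$, the degree zero bundle $K^{1/2}(-y)$ would lift to $E$, contrary to \eqref{g2}.

(iii) The quotient of $H^2(C',\Z)$ by $H^2(\Sigma,\Z)$ is $\Z/2$ or $\Z$, and it is generated by the class of $\tilde y$. This gives the first claim. For $g=2$ the line bundle $x$ has total degree two. If $C'$ is reducible, its degree on each component is positive by stability. So $m=0$ will do.

The kernel of $\exp$ is discrete and contains the odd part of $H^1(C',2\pi i\Z)$. A count of Euler characteristics shows that its rank is at least $2g-2$ plus the number of distinct zeros of $q_0/s_Z^2$. This is at least three, so the kernel is not contained in a complex line.
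\end{proof}

\subsection{The construction}\label{sec:constr}
Let $q_1\in V$ and $q_2\in B$, and put $\delta=q_1^2-4q_0q_2$. Choose disjoint closed discs $\Delta_i\subset\Sigma$ whose interiors cover $Z$, such that $q_2$ has no zeros in $\Delta_i$ and $\delta$ has no zeros on $\partial\Delta_i$. For each disc choose a square root $\eta$ of $q_2$ and an integer $n_i$.

Let $X\to\Sigma\times\C P^1$ be the double cover $P^2=q_0+\zeta q_1+\zeta^2q_2$ in the total space of $K\boxtimes\OO(1)$. Its structure sheaf is $\OO\oplus(K^{-1}\boxtimes\OO(-1))$. On $\Delta_i$ we trivialise $K$ by $\eta$, so that $q_2=1$, and set
\[
v=\zeta+\tfrac12q_1,\qquad u=v+P,\qquad\text{so that}\qquad u\,(v-P)=\tfrac14\delta.
\]
Thus $u$ is invertible wherever $\delta\neq0$. Define $\EE$ to be $\OO_X$ outside the discs, and to be the free $\OO$-module with basis $u^{n_i}s_Z,\ u^{n_i+1}$ over $\Delta_i\times\C$. In this basis multiplication by $P$ has the matrix
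\begin{equation}\label{matrix}
\begin{pmatrix}-v&-\delta/4s_Z\\ s_Z&v\end{pmatrix}.
\end{equation}
For large $|\zeta|$ the cover has two disjoint sheets over $\Delta_i$. The function $u$ is a unit on one of them, and $\delta$ times a unit on the other. So there $\EE=\OO\oplus\delta^{n_i}s_Z\OO$, and we use this formula to extend $\EE$ over $\zeta=\infty$.

The result is a rank two bundle of degree $-1$ along $\C P^1$, with the twisted Higgs field $P$. The construction uses only that $\delta$ vanishes on $Z$. Subject to this condition it depends holomorphically on $(q_0,q_1,q_2,Z)$.

Since $s_Z$ divides $q_1$, the fibre at $\zeta=0$ is $u^{n_i}s_Z\mathcal R$ over $\Delta_i$. Up to $\sim$, it is the line bundle $\mathcal L_n(q_1,q_2)$ on $C'$ with transition functions $u^{n_i}$ along the circles $\partial\Delta_i$. Suppose that $|4q_0q_2|<|q_1|^2$ on these circles. Taking the part of $\log(1+2P/q_1)$ which is odd in $P$, and fixing the sign in Serre duality accordingly, we find $\mathcal L_n\sim\exp(\nu_n)$ with
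\begin{equation}\label{nu}
\nu_n(q_1,q_2)(\psi)=\sum_i\frac{n_i}{\pi \sqrt{-1}}\oint_{\partial\Delta_i}\frac{\eta\psi}{q_1}\sum_{l\ge0}\frac1{2l+1}\Big(\frac{4q_0q_2}{q_1^2}\Big)^l,\qquad\psi\in V.
\end{equation}
Without this inequality, a small change of $q_1$ still multiplies $\mathcal L_n$, up to $\sim$, by the exponential of a holomorphic function with values in $V^*$. So the derivative $\partial_{q_1}\mathcal L_n\colon V\to V^*$ is always defined.

\begin{proposition}\label{criterion}
Suppose that {\rm(G1)--(G3)} hold, that $\mathcal L_n(q_1,q_2)\sim x$, and that $\partial_{q_1}\mathcal L_n$ is invertible. If $g=2$, suppose also that all $n_i$ are divisible by $8$. Then there is a regular odd bubble through $x$ with the differentials $q_0,q_1,q_2$.
\end{proposition}
\begin{proof}
Tensor $\EE$ by a line bundle on $\Sigma$ so that its fibre at $\zeta=0$ is $x$. Then all fibres have trivial determinant. If $Q(w)$ is not a square, the fibre at $w$ has no invariant line subbundle and is stable. For $g\ge3$ we therefore have an odd bubble.

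Let $g=2$, so that $Z=0$ and $\EE$ comes from the eighth power of a line bundle on $X$. Consider one of the finitely many $w$ for which $Q(w)$ is a square. By (G2), $X$ is smooth along its fibre over $w$. This fibre consists of two copies $\Sigma_\pm$ of $\Sigma$, with $\Sigma_+\cdot\Sigma_-=2$ and $\Sigma_\pm^2=-2$. Let $l_\pm$ be the degrees of $\EE$ on them, and tensor by $\OO_X(\frac14(l_+-l_-)\Sigma_+)$. The other fibres do not change, and both degrees become $1$. The two invariant line subbundles of the fibre at $w$ now have degree $-1$, so this fibre is stable. As $\frac14(l_+-l_-)$ is even, the degree along $\C P^1$ remains odd. By (G3), these modifications can be made holomorphically for all nearby $(q_0,q_1,q_2)$.

It remains to prove regularity. Let $\mathcal P$ be the space of all nearby quadruples $(q_0,q_1,q_2,Z)$ for which $\delta$ vanishes on $Z$. By Lemma \ref{orbit}(i), these $\deg Z$ equations are submersive in $q_0$. So $\mathcal P$ is a manifold of dimension $3k$. It parametrises bubbles, because stability is an open condition. The differential of
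\[
(\beta_0(0),q_2)\colon\mathcal P\to\M_0\times B
\]
factors through \eqref{ev}. By dimensions, it suffices to show that this differential is injective.

A vector in the kernel has $\dot q_0=\dot q_2=0$, and it induces the trivial first order deformation of $x$. So, over the dual numbers, the entries of \eqref{matrix} at $\zeta=0$ generate the same ideal as the undeformed $s_Z$. The entry $s_Z$ then gives $\dot Z=0$, and the entry $v$ gives $\dot q_1\in V$. Now $\dot q_1=0$ follows from the hypothesis on $\partial_{q_1}\mathcal L_n$ and Lemma \ref{orbit}(i).
\end{proof}

\subsection{A lemma on linear systems}
For large $q_1$ the expression \eqref{nu} is governed by its first term. Let $(b,c)\in V\times B$. Take disjoint closed discs $\Delta_i$ on which $c=\eta^2$ has no zeros and on whose boundaries $b$ has no zeros. For \emph{real} weights $n_i$, define $\mu_n(b,c)\in V^*$ by
\[
\mu_n(b,c)(\psi)=\sum_i\frac{n_i}{\pi\sqrt{-1}}\oint_{\partial\Delta_i}\frac{\eta\psi}b .
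\]

\begin{lemma}\label{key}
Let $0\neq e\in V^*$, with kernel $e^\perp\subset V$. If $g=2$, assume that $e$ is not proportional to the evaluation at a point. Let $f$ be a non-zero polynomial on $e^\perp\times B$ which is homogeneous in the first variable. Then there are $(b,c)\in e^\perp\times B$ with $f(b,c)\ne0$, discs $\Delta_i$ and rational weights $n_i$ such that $\mu_n(b,c)=e$ and $\partial_b\mu_n\colon V\to V^*$ is invertible.
\end{lemma}
\begin{proof}
We always have $\mu_n(b,c)(b)=0$. So by the implicit function theorem it suffices to find real weights. For fixed $c$, the map $\mu_n$ is homogeneous of degree $-1$ in $b$. It is therefore a one-form on an open subset of $\PP(V)$. A disc which contains just one simple zero $z_i$ of $b$ contributes $-2n_iz_i^*\eta$, where $z_i$ is viewed as a function of $[b]$. The derivative of $\mu_n$ is $-\mathcal H$, where
\[
\mathcal H(\psi_1,\psi_2)=\sum_i\frac{n_i}{\pi\sqrt{-1}}\oint_{\partial\Delta_i}\frac{\eta\psi_1\psi_2}{b^2},\qquad\mathcal H(b,\cdot)=\mu_n(b,c).
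\]
If $\mu_n(b,c)=e$, then $\mathcal H$ is non-degenerate as soon as the form which it induces on $e^\perp/\C b$ is. Since we may rescale $b$, it suffices to achieve $f(b,c)\neq0$ together with the following:
\begin{equation}\label{goal}
\begin{gathered}
\text{the restriction of $\mu_n$ to $\PP(e^\perp)$ has a non-degenerate zero at $[b]$,}\\
\text{and }\mu_n(b,c)\ne0.
\end{gathered}
\end{equation}

Let $\varphi\colon\Sigma\to\PP^{d-2}$ be the map defined by $e^\perp$. Call a zero of $b\in e^\perp$ \emph{moving} if it is not a common zero of $e^\perp$. A general $b\in e^\perp$ has simple moving zeros, and vanishes to the least possible order at the common zeros.

\smallskip
\emph{Case 1: $g=2$, or $\varphi$ is birational onto its image.} We claim that a general $b\in e^\perp$ has simple zeros $z_1,\dots,z_{d-1}$ such that the evaluations at these points are independent on $V$, and any $d-2$ of them are independent on $e^\perp$.

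If $g=2$, then $d=3$ and $e^\perp$ has no common zero. Take two zeros of $b$ which are not exchanged by the hyperelliptic involution. If $\varphi$ is birational, any $d-2$ moving zeros are independent on $e^\perp$ by the general position theorem \cite[Ch.~III, \S1]{ACGH}. Suppose that the moving zeros impose fewer than $d-1$ conditions on $V$. Then some $\psi\in V\setminus\C b$ vanishes at all of them, and the non-constant function $F=\psi/b$ satisfies $Fe^\perp\subset V$. Imposing successively the $d-2$ linear conditions $e(F\psi_0)=0,\dots,e(F^{d-2}\psi_0)=0$ on $\psi_0\in e^\perp$, we find a basis $\psi_0,F\psi_0,\dots,F^{d-2}\psi_0$ of $e^\perp$. So the image of $\varphi$ is rational, which is a contradiction. This proves the claim.

The evaluations at the $z_i$ form a basis of the annihilator of $b$. In local coordinates we can thus write
\[
e(\psi)=2\sum_i \frac{v_i\,\psi(z_i)}{b'(z_i)},\qquad v_i\in K_{z_i}.
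\]
No $v_i$ vanishes, since otherwise $d-2$ of the evaluations would be dependent on $e^\perp$. Given $n_i>0$, choose $c$ with $c(z_i)=v_i^2/n_i^2$. Take small discs around the $z_i$, with $\eta(z_i)=v_i/n_i$. Then $\mu_n(b,c)=e$. Replacing $c$ by $c+Tb$ preserves this equation and adds
\[
T\sum_i\frac{n_i^2\,\psi_1(z_i)\psi_2(z_i)}{v_i\,b'(z_i)}
\]
to $\mathcal H$. The sum is non-degenerate on $e^\perp/\C b$ if $n_1=\dots=n_{d-2}=1$ and $n_{d-1}$ is small. So \eqref{goal} holds for large $T$. It then holds, with suitable weights, for all $c$ in a non-empty open subset of the real subspace $\{c: c(z_i)\in\R v_i^2\text{ for all }i\}$. This subspace spans $B$ over $\C$, so we can arrange $f(b,c)\ne0$.

\smallskip
\emph{Case 2: $g\geq3$ and $\varphi$ is not birational onto its image.} Here $K^2$ is very ample. Assume first that $d\geq3$. Let $\Sigma'$ be the normalisation of $\varphi(\Sigma)$. Take a disc $D\subset\Sigma'$ over which $\Sigma\to\Sigma'$ has two disjoint sections $z_+$ and $z_-$. General points $t_1,\dots,t_{d-2}\in D$ span a general hyperplane $[b]\in\PP(e^\perp)$, and they serve as local coordinates on $\PP(e^\perp)$.

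Consider the function $R=z_+^*c/z_-^*c$ on $D$. If $c\neq 0$ vanishes at some $z_+(t)$ but not at $z_-(t)$, then $R$ is non-constant and takes small positive values. So for all $c$ in a non-empty open subset of $B$ there is an arc $I_c\subset D$ on which $R>0$ and $R'\ne0$. The tuples $(t_1,\dots,t_{d-2},c)$ with all $t_i\in I_c$ are Zariski dense in $(\Sigma')^{d-2}\times B$. We may therefore take such a tuple to be general, and in particular to satisfy $f(b,c)\neq0$.

Take small discs around the points $z_\pm(t_i)$, with $z_+^*\eta=\sqrt R\,z_-^*\eta$. Give them the weights $m_i$ and $-m_i\sqrt{R_i}$ respectively, where $R_i$ is the value of $R$ at the chosen point $t_i$ and $m_i\in\R\setminus\{0\}$. On $\PP(e^\perp)$ we get
\begin{equation}\label{pairs}
\mu_n=-2\sum_im_i\,t_i^*\big((\sqrt R-\sqrt{R_i})\,z_-^*\eta\big),
\end{equation}
which has a non-degenerate zero at $[b]$. Suppose that the evaluations at $z_+(t)$ and $z_-(t)$ are independent on $V$ for general $t$. Then the first pair of discs contributes a non-zero term to $\mu_n(b,c)$, and \eqref{goal} holds for suitable $m_i$.

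Otherwise the zeros of all nearby elements of $V$ come in pairs $z_\pm(t_i)$. Then the functions $t_i$ and the formula \eqref{pairs} extend to a neighbourhood of $[b]$ in $\PP(V)$. So $\mu_n$ vanishes on the line field $\bigcap\ker dt_i$. At $[b]$ this line is spanned by some $\psi\in V\setminus e^\perp$ which vanishes at all $z_\pm(t_i)$. If $d=2$, we are in the same situation with no discs and no $t_i$, since $\PP(e^\perp)$ is a point.

The non-constant function $\psi/b$ has a pole $y$, which is different from the points $z_\pm(t_i)$. We claim that $\res_y(\sqrt c\,\psi/b)\neq0$ for general $c$. If not, expanding $\sqrt{c+\epsilon c_1}$ in $\epsilon$ would give $\res_y\big((c_1/c)^l\sqrt c\,\psi/b\big)=0$ for all $l\ge0$. This is false if $c_1$ has a simple zero at $y$ and $l+1$ is the order of the pole. The non-vanishing is an algebraic condition on $(t_1,\dots,t_{d-2},c)$, so we may assume that our tuple satisfies it. Add a disc around $y$ with a small non-zero weight. The non-degenerate zero on $\PP(e^\perp)$ persists, and the new form does not vanish on the line field near $[b]$. So \eqref{goal} holds.
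\end{proof}

\subsection{Proof of Theorem \ref{exist}}\label{sec:proof}
We verify the hypotheses of Proposition \ref{criterion}. Points of $Z$ which are not covered by the discs of Lemma \ref{key} are given small discs of weight zero. This is possible by (G1).

\begin{proof}[The case $q_0=0$]
Write $x\sim\exp(e)$ as in Lemma \ref{orbit}(ii). Condition (G2) follows from (G1). Condition (G3) holds if the line through $[q_1]$ and $[q_2]$ in $\PP(B)$ is transverse to the variety of squares. A general $q_1\in e^\perp$ has a simple moving zero, because $\dim e^\perp\geq2$. So it is not a square, and (G1)--(G3) hold for general $q_2$. Hence they hold on the complement of a hypersurface $\{f=0\}\subset e^\perp\times B$, with $f$ homogeneous in $q_1$.

Take $(b,c,n)$ from Lemma \ref{key}, and a positive integer $t$ such that all $tn_i$ lie in $8\Z$. By \eqref{nu} we have $\nu_{tn}(t\,\cdot\,,c)=\mu_n(\cdot,c)$. So $(q_1,q_2)=(tb,c)$ and the integers $tn_i$ have the required properties.
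\end{proof}

\begin{proof}[The case $q_0\ne0$]
For each $q_1\ne0$, conditions (G1)--(G3) hold for general $q_2$ by Sard's theorem. For general $q_2$, the section $\delta$ also has a simple zero $y$ with $q_0(y)q_2(y)\neq0$. Indeed, we can prescribe such a zero at a general point of $\Sigma$, and it persists under perturbation. All these conditions are constructible. So they hold on the complement of a hypersurface $\{f=0\}\subset V\times B$. Let $f_{\rm top}$ be the part of $f$ of highest degree in $q_1$.

Let $e_1,e_2\in\ker(\exp)$ be independent. Only finitely many of the linear forms $e_1+le_2$, $l\in\Z$, divide $f_{\rm top}$. If $g=2$, at most two of them are proportional to evaluations, since the evaluations form a conic. Let $e$ be one of the others, and apply Lemma \ref{key} to the restriction of $f_{\rm top}$ to $e^\perp\times B$.

By \eqref{nu}, $\nu_{tn}(t\,\cdot\,,c)$ converges to $\mu_n(\cdot,c)$ near $b$ as $t\to\infty$. So there are $b_t\to b$ with $\nu_{tn}(tb_t,c)=e$ and invertible derivative, and $f(tb_t,c)\ne0$ for large $t$. Fix such a $t$ with all $tn_i\in8\Z$. Put $q_1^*=tb_t$, and rename $tn$ as $n$.

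Let $y$ be the simple zero of $\delta$ found above. Replace each $\Delta_i$ by small discs around the zeros of $\delta$ in it, with the same weight and the same $\eta$. This does not change the construction for $q_1$ near $q_1^*$. Adding a disc of weight zero if necessary, we may assume that $y$ has a disc of its own. Raising its weight by $m$ tensors $\mathcal L_n$ by $\OO(-m\tilde y)$, where $\tilde y$ is the zero of $u$ over $y$. By Lemma \ref{orbit}(iii) we can choose $m$, equal to $0$ if $g=2$, such that
\[
\OO(-m\tilde y)\sim\exp(\nu'(q_1))\otimes x
\]
for a holomorphic function $\nu'$ near $q_1^*$.

Now use the weights $ln_i$, where $l$ is a large integer, and raise the weight at $y$ by $m$. The resulting line bundle is equivalent to
\[
\exp\big(l\,\nu_n(q_1,c)+\nu'(q_1)\big)\otimes x.
\]
For large $l$ the equation $\nu_n(q_1,c)+\nu'(q_1)/l=e$ has a non-degenerate solution $q_1$ close to $q_1^*$, and $f(q_1,c)\neq0$. As $\exp(le)$ is trivial, the line bundle at this solution is equivalent to $x$.
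\end{proof}

\section{The range of the energy}\label{sec:main}
A single bubble gives a whole half-line of limiting energies, because we may move its point at infinity.

\begin{theorem}\label{main}
Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$, and let $x=(E,\Phi)$ be a stable $\SL(2,\C)$ Higgs pair on $\Sigma$.
\begin{enumerate}[(i)]
\item If $x$ is fixed by the $\C^*$-action, then all holomorphic sections $s$ of $\M_{DH}$ with $s(0)=x$ have the same energy, and it is non-positive.
\item Suppose that $x$ is not fixed, and that either $g\geq3$ or \eqref{g2} holds. Then there is $\varepsilon_0\in\R$ such that every $\varepsilon\geq\varepsilon_0$ is a limit of energies of irreducible $\tau$-negative holomorphic sections $s$ with $s(0)=x$ and normal bundle $\OO(1)^{6g-6}$.
\end{enumerate}
In particular, for $g\ge3$, a $\tau$-negative section of positive energy passes through $x$ if and only if $x$ is not fixed.
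\end{theorem}
\begin{proof}
Part (i) is Proposition \ref{fixed}. For (ii), take the bubble $\EE$ of Theorem \ref{exist}. For $T\in\C$, the translation $w\mapsto w+T$ gives a bubble with the maps
\[
w\mapsto\beta_\infty(w+T),\qquad\zeta\mapsto(1+T\zeta).\beta_0\Big(\frac\zeta{1+T\zeta}\Big).
\]
It is odd, passes through $x$, and has the same second Chern number. Its differentials $(q_1,q_2)$ are $(Q'(T),Q(T))$. Its regularity amounts to the non-vanishing of the discriminant of $Q(T)$ and of the determinant of \eqref{ev}. Both are holomorphic in $T$ and non-zero at $T=0$. So the bubble is regular for $T$ in the complement $\mathcal T$ of a closed discrete subset of $\C$. By Theorem \ref{glue}, every value of the continuous function
\[
\varepsilon(T)=c_2(\EE)+\frac1{2\pi}\int_\Sigma\frac{|Q'(T)|^2}{|Q(T)|},\qquad T\in\mathcal T,
\]
is a limit of energies of sections of the required kind. Since $\mathcal T$ is connected, it remains to show that this function is unbounded.

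Suppose that $Q(T)$ had simple zeros for all $T\in\C$. These zeros would define holomorphic maps $\C\to\Sigma$, which are constant. Then $q_1$ would vanish at the zeros of $q_2$, contrary to (G1). So some $Q(T_*)$ has a multiple zero $z$. By (G2), $Q'(T_*)$ does not vanish at $z$. Hence $|Q'(T_*)|^2/|Q(T_*)|$ is not integrable, and Fatou's lemma gives $\varepsilon(T)\to\infty$ as $T\to T_*$. We may take $\varepsilon_0=\varepsilon(0)$.
\end{proof}

For nilpotent Higgs fields, which is the setting of \cite[Theorem 5.2]{BeHR}, we obtain the following in every genus.

\begin{corollary}
Every compact Riemann surface of genus $g\ge2$ has irreducible $\tau$-negative sections with non-zero nilpotent Higgs field and arbitrarily large energy. They can all be taken to pass through the same Higgs pair.
\end{corollary}
\begin{proof}
Take a general extension $0\to K^{-1/2}\to E\to K^{1/2}\to0$, and let $\Phi$ be the composition $E\to K^{1/2}=K^{-1/2}K\to EK$. This pair is stable and nilpotent, and $\Phi$ has no zeros. It is not fixed, because the extension does not split. For $g=2$, the bundle $E$ is stable when the extension class is not proportional to an evaluation. Now apply Theorem \ref{main}(ii).
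\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Near a real section with normal bundle $\OO(1)^{6g-6}$, the real sections form a manifold on which evaluation at $0$ is a local diffeomorphism \cite{HKLR}. So only countably many such sections pass through $x$, and their energies cannot fill an interval.
\item In genus two, the theorem does not cover Higgs fields with zeros, or nilpotent Higgs fields on strictly semistable bundles. We do not know whether (ii) holds for these pairs. We also do not determine the least possible value of $\varepsilon_0$.
\end{enumerate}
\end{remark}

\end{document}
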